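\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\numP}{\mathsf{\#P}}
\newcommand{\Amp}{\textsc{Amp}}
\newcommand{\Prob}{\textsc{Prob}}
\newcommand{\Net}{\textsc{Net}}
\newcommand{\red}{\leq_{\mathrm{T}}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
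\DeclareMathOperator{\rank}{rank}

\title{The Complexity of Quantum Gate Sets\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify finite sets of quantum gates, acting on systems of any
dimension, by the complexity of computing the output probabilities of
their circuits. Such a classification was previously known only for
qubits. Call a gate set \emph{balanced} if every state that it prepares
with postselection is, for every division into three parts, a direct sum
of products of bipartite states. For a balanced gate set, amplitudes and
marginal probabilities can be computed exactly in polynomial time. For
every other gate set, computing a single output probability is
$\numP$-hard. It is decidable which case holds. In contrast, unless the
polynomial hierarchy collapses, it is undecidable whether the circuits of
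a given gate set can be sampled classically within a constant
multiplicative error.
\end{abstract}

\section{Introduction}

This paper proves a dichotomy for the exact classical simulation of
quantum circuits. Fix a dimension $d$ and a finite set $\Gamma$ of gates
on $d$-dimensional systems, or \emph{qudits}. We show that the output
probabilities of circuits over $\Gamma$ are either computable in
polynomial time or $\numP$-hard. The boundary is given by a single
decidable condition on three-party entanglement.

Several kinds of circuit are easy to simulate, for apparently unrelated
reasons. Reversible classical gates never create a superposition, product
gates never create entanglement, and Clifford gates give quadratic Gauss
sums. The question of what these cases have in common, and of which other
gate sets are easy, was raised by Aaronson in 2005
(see~\cite{LM:amplitudes}). Liu and Meng~\cite{LM:amplitudes} have
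recently answered it for exact amplitudes when $d=2$. For larger $d$ the
three mechanisms can be combined, and can control one another, and there
are further easy cases. Our algorithm covers all of them.

We also consider the weaker task of sampling the output of a circuit with
multiplicative error. Here we obtain a negative answer: unless the
polynomial hierarchy collapses, no algorithm recognizes the easy gate
sets.

\subsection{Circuits and gate sets}

Let $V=\C^d$, with its standard basis. A \emph{gate} is a unitary operator
on some $V^{\otimes k}$ with algebraic entries, and a \emph{gate set} is a
finite set $\Gamma$ of gates. It need not be closed under inverses. A
\emph{circuit} $Q$ on $n$ qudits is a sequence of gates of $\Gamma$, each
applied to an ordered tuple of distinct qudits.

Given $Q$ and basis strings $x,y$, the problem $\Amp(\Gamma)$ asks for
$\bra{y}Q\ket{x}$, and $\Prob(\Gamma)$ asks for $|\bra{y}Q\ket{x}|^2$. We
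call $\Gamma$ \emph{samplable} if some randomized polynomial-time
algorithm, given $Q$ and $x$, outputs each $y$ with probability within a
constant factor of $|\bra{y}Q\ket{x}|^2$. A \emph{state of $\Gamma$} is a
vector obtained from some $Q\ket{x}$ by applying basis covectors to a
subset of the qudits. States are not normalized.

\subsection{Related work}

The closest earlier result is the following.

\begin{theorem}[Liu and Meng~\cite{LM:amplitudes}]
Let $d=2$. Then $\Amp(\Gamma)\in\FP$ if all gates are monomial matrices,
or all gates preserve product states, or all gates become Clifford gates
after one diagonal change of basis of $V$. In every other case,
$\Amp(\Gamma)$ is $\numP$-hard.
\end{theorem}

Our Theorem~\ref{thm:main} removes the restriction on $d$, and its
hardness statement holds already for $\Prob(\Gamma)$. The three classes
above satisfy our condition; for Clifford gates this follows
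from~\cite{BFG}. The next example lies outside these classes.

\begin{example}
\label{ex:swap}
Identify $V$ with $W_1\otimes W_2\otimes W_3$ in such a way that the
standard basis becomes a chosen orthonormal basis of the tensor product.
Take three gates, the $i$th of which exchanges the factors $W_i$ of two
qudits. Let each $W_i$ be $\C^2$. Suppose that the basis consists of the
vectors
\[
 \cos\theta\ket{0ab}+\sin\theta\ket{1\bar a\bar b},\qquad
 \sin\theta\ket{0ab}-\cos\theta\ket{1\bar a\bar b}\,.
\]
Then every state is a tensor product of vectors supported on two
complementary strings, and Theorem~\ref{thm:main} gives a polynomial-time
algorithm. If instead the basis contains a multiple of
$\ket{100}+\ket{010}+\ket{001}$, the theorem gives $\numP$-hardness.
\end{example}

A related result is the dichotomy of Bulatov, Dyer, Goldberg, Jalsenius
and Richerby for Boolean \#CSP with mixed signs~\cite{BDGJR}. They remove
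signs by squaring a function or contracting it with itself, pin variables,
and arrive at a non-negative matrix to which the theorem of Bulatov and
Grohe~\cite{BG} applies. The functions that survive are of product type,
or are affine with a quadratic sign. We also use pinning, and we contract a state with its own
adjoint. The result is a completely positive map, and we
prove hardness unless this map is a projection. The two surviving cases
of~\cite{BDGJR} have counterparts in the free sorts and Pauli sorts of
Section~\ref{sec:simple}.

We use several other ideas from the literature. The states that we call
balanced are the ``sums of triangle states'' of Zou, Siva, Soejima, Mong
and Zaletel~\cite{ZSSMZ}. They play the role that strong balance has in
Dyer and Richerby's dichotomy for \#CSP~\cite{DR}.
Section~\ref{sec:labels} adapts the algorithm of Cai and Chen~\cite{CC}.
For \#CSP, orthogonality of rows was used to obtain decidability by Liu
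and Meng~\cite{LM:block}. Our decision procedure looks for a symmetry of a
tensor power, as in~\cite{DR}, and uses invariant theory as
in~\cite{Young}. Boolean tensor networks that need not be circuits are
classified in~\cite{GST,LMW}.

For sampling with multiplicative error, hardness results and
classifications are known for commuting and conjugated Clifford gates on
qubits~\cite{BJS,BMZ,BFK,KFG}. Theorem~\ref{thm:sampling} shows that they
have no effective extension to all gate sets in all dimensions. We make no
claim about hardness of sampling in total variation distance.

\subsection{Complexity}

All computations take place in a number field that depends only on
$\Gamma$ and is closed under conjugation. Numbers are written as rational
vectors in a fixed basis. The exponent in the running time may depend on
$\Gamma$. We write $\red$ for polynomial-time Turing reducibility.

\subsection{Organization of the paper}

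Section~\ref{sec:notation} introduces balanced vectors and systems of
tensors. Section~\ref{sec:dichotomy} states the dichotomy and gives the
algorithm. Section~\ref{sec:reductions} collects reductions, and
Section~\ref{sec:lie} proves hardness for any continuous two-body
interaction. Section~\ref{sec:proof} extracts such an interaction, or a
hard matrix, from an unbalanced state, and proves decidability.
Section~\ref{sec:sampling} treats sampling.

\section{Some notation}
\label{sec:notation}

Hilbert spaces have finite dimension. For a vector $\psi$ in a tensor
product, $\rho_A$ denotes the marginal of $\ket\psi\bra\psi$ on the factor
$A$. Its range is the \emph{support} of $\psi$ in $A$. An \emph{algebra}
on $Y$ is a unital $*$-subalgebra of $\End(Y)$. Every algebra has the form
$\bigoplus_c\End(N_c)\otimes I$ for an orthogonal decomposition
$Y=\bigoplus_cN_c\otimes M_c$.

Zariski closures are taken over the reals, with real and imaginary parts
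as coordinates. If $R$ is diagonalizable with non-negative eigenvalues, we
define $R^t$, for every real $t$, to be zero on the kernel of $R$. A
polynomial in the entries of $R^t$ has the form $\sum_ia_i\theta_i^t$ with
$\theta_i>0$. If it vanishes on an infinite arithmetic progression, it
vanishes identically. Hence:
\begin{equation}
\label{eq:zariski}
 \text{every $R^t$ is in the Zariski closure of $\{R,R^3,R^5,\dots\}$.}
\end{equation}

\subsection{Balanced vectors}

\begin{definition}
A vector $\psi\in A\otimes B\otimes C$ is \emph{balanced} if its three
supports have orthogonal decompositions $\bigoplus_cA'_c\otimes A''_c$,
$\bigoplus_cB'_c\otimes B''_c$ and $\bigoplus_cC'_c\otimes C''_c$ such
that
\[
 \psi=\bigoplus_c\alpha_c\otimes\beta_c\otimes\gamma_c\,,\qquad
 \alpha_c\in A''_c\otimes B'_c,\quad \beta_c\in B''_c\otimes C'_c,\quad
 \gamma_c\in C''_c\otimes A'_c\,.
\]
A vector in a tensor product of any number of spaces is balanced if it is
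balanced for every partition of the factors into three parts, which may be
empty. A gate set is balanced if all of its states are.
\end{definition}

Replace $A,B,C$ by the supports. Since purifications are unique up to
isometry, $\psi$ is balanced exactly when there are decompositions
$A=\bigoplus N'_c\otimes M'_c$ and $B=\bigoplus N_c\otimes M_c$ with
\begin{equation}
\label{eq:form}
 \rho_{AB}=\bigoplus_c\ket{\phi_c}\bra{\phi_c}\otimes\sigma_c\otimes\tau_c\,,
\end{equation}
where $\phi_c\in N'_c\otimes N_c$, and $\sigma_c,\tau_c$ act on
$M'_c,M_c$. We say that $B$ \emph{shares} the algebra
$\bigoplus\End(N_c)\otimes I$ with $A$. This algebra is the range of
$a\mapsto\rho_B^{-1}\tr_A[a\rho_{AB}]$. It consists of scalars if and only
if $\rho_{AB}$ is a tensor product.

\begin{lemma}
\label{lem:identity}
A tripartite vector $\psi$ is balanced if and only if the operator
$X(\psi)=\rho_A\rho_{AB}\rho_{BC}\rho_C$ on $A\otimes B\otimes C$ is
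Hermitian.
\end{lemma}
\begin{proof}
The map $X$ takes tensor products to tensor products. It takes direct
sums, whose terms have orthogonal supports in each part, to direct sums.
For a vector $\phi$ on $A\otimes B$ alone, $X$ is a real multiple of
$\rho_A\ket\phi\bra\phi\rho_B$, which is Hermitian because
$\rho_A\phi=\rho_B\phi$. The case of $B\otimes C$ is symmetric, and for a
vector on $A\otimes C$ we have $X=\rho_A^2\rho_C^2$. This proves one
direction.

Now let $X$ be Hermitian, restrict to the supports, and put $\rho=\rho_B$.
In eigenbases of $\rho_A$ and $\rho_C$, with eigenvalues $\lambda_i$ and
$\mu_k$, write $\rho_{AB}=\sum\ket i\bra j\otimes R_{ij}$ and
$\rho_{BC}=\sum S_{kl}\otimes\ket k\bra l$. The hypothesis says that
\[
 R_{ij}S_{kl}=(\lambda_j/\lambda_i)(\mu_k/\mu_l)\,S_{kl}R_{ij}\,.
\]
Summing over $k=l$, or over $i=j$, gives
$R_{ij}\rho=(\lambda_j/\lambda_i)\rho R_{ij}$ and
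$\rho S_{kl}=(\mu_k/\mu_l)S_{kl}\rho$. Therefore
$R_{ij}\rho^{-1}S_{kl}=S_{kl}\rho^{-1}R_{ij}$. Let
$\calN=\bigoplus\End(N_c)\otimes I$ be generated by the operators
$\rho^{-1/2}R_{ij}\rho^{-1/2}$. It commutes with every
$\rho^{-1/2}S_{kl}\rho^{-1/2}$. Commutation with $\log\rho$ is a
derivation of $\calN$, and so is inner. It follows that
$\rho=\bigoplus\rho_c\otimes\tau_c$.

Let $\psi'=\rho^{-1/2}\psi$. For a unitary $b\in\calN$, the vectors $\psi'$
and $b\psi'$ have the same marginal on $BC$. So $b\psi'=\theta(b)\psi'$
for a unique unitary $\theta(b)$ on $A$, and $\theta$ extends to an
injective unital $*$-antihomomorphism on $\calN$. This gives a
decomposition $A=\bigoplus N'_c\otimes M'_c$ in which $\psi'$ is a sum,
over $c$, of a maximally entangled vector on $N'_c\otimes N_c$ times a
vector on $M'_c\otimes M_c\otimes C$. The marginal of $\psi'$ on $AB$ lies
in $\End(A)\otimes\calN$, so it has the form~\eqref{eq:form} with identity
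operators on the $M_c$. Conjugating by $\rho^{1/2}$ finishes the proof.
\end{proof}

The lemma has three consequences. First, limits of balanced vectors are
balanced, and so are the terms of a balanced direct sum. Second, if
$\psi\otimes\psi'$ is balanced and $\psi'\neq0$, then $\psi$ is balanced.
Indeed, $\tr X(\psi')$ is positive, being the trace of a product of two
positive semidefinite operators with the same non-zero range. Third,
$\psi$ is balanced if and only if
\begin{equation}
\label{eq:invariant}
 \tr(X^2)=\tr(XX^\dagger)\,.
\end{equation}

For hardness we need another test. Restrict to the supports and define
unital completely positive maps
\[
 \alpha(a)=\rho_B^{-1/2}\tr_A[a\tp\rho_{AB}]\,\rho_B^{-1/2},\qquad
 \beta(b)=\bigl(\rho_A^{-1/2}\tr_B[b\rho_{AB}]\,\rho_A^{-1/2}\bigr)\tp .
\]
They are adjoint to each other for the inner product
$\tr(\rho_B^{1/2}b^\dagger\rho_B^{1/2}b')$ on $\End(B)$ and the analogous
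one, formed with $\rho_A\tp$, on $\End(A)$. We call $\Phi=\alpha\beta$ the
\emph{contraction} of $\psi$. It is diagonalizable with eigenvalues in
$[0,1]$, and it preserves the functional $\tr(\rho_B\,\cdot)$.

We use the structure theorem for a unital completely positive map that
preserves a faithful state~\cite{Lindblad,HJPW}. Its fixed points form an
algebra $\calN=\bigoplus\End(N_c)\otimes I$ that commutes with its Kraus
operators, and the state has the form $\bigoplus\rho_c\otimes\tau_c$ with
$\tr\tau_c=1$. Let $P_c$ be the projector onto $N_c\otimes M_c$. The
orthogonal projection $E=\lim\Phi^n$ onto $\calN$ is then
\begin{equation}
\label{eq:E}
 E(b)=\bigoplus_c\tr_{M_c}[\tau_cP_cbP_c]\otimes I\,.
\end{equation}

\begin{lemma}
\label{lem:contraction}
If $\Phi^2=\Phi$, then $\psi$ is balanced.
\end{lemma}
\begin{proof}
In this case $\beta$ is a partial isometry, so $\beta=\beta E$ and
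$\beta(\calN)$ is the fixed algebra of $\beta\alpha$. For $b\in\calN$, the
Schwarz inequality gives
\[
 b^\dagger b=\alpha\beta(b^\dagger b)\geq
 \alpha(\beta(b)^\dagger\beta(b))\geq b^\dagger b\,.
\]
Since $\alpha$ is faithful, $\beta$ is an injective $*$-homomorphism on
$\calN$. So we can write $A=\bigoplus N_c\otimes M'_c$, with $\beta$
acting as the identity on each $\End(N_c)$. The structure theorem for
$\beta\alpha$ gives $\rho_A\tp=\bigoplus\rho'_c\otimes\sigma_c$. Hence,
for all $b$,
\[
 \tr_B[b\rho_{AB}]\tp=\bigoplus_c
 (\rho'_c)^{1/2}\tr_{M_c}[\tau_cP_cbP_c]\,(\rho'_c)^{1/2}\otimes\sigma_c\,.
\]
This determines $\rho_{AB}$ and shows that it has the
form~\eqref{eq:form}.
\end{proof}

\subsection{Systems of tensors}

A \emph{tensor} has legs, each of which is an input or an output and
carries a Hilbert space, called its \emph{sort}. The adjoint $T^\dagger$
reverses the legs and conjugates the entries. A \emph{network} over a set
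of tensors takes copies of these tensors, their adjoints and identity
operators, and joins some outputs to inputs of the same sort. Cycles are
allowed. Its \emph{value} is the resulting tensor on the open legs, which
is a scalar if the network is \emph{closed}.

A \emph{system} is a countable set of tensors with algebraic entries that
is closed under networks and algebraic scalar multiples. It is balanced if
all of its members are. It \emph{has powers} if it contains $R^t$ for each
of its positive semidefinite operators $R$ and each rational $t$.

Let $Y$ be a tensor product of sorts and their duals. A subspace of $Y$ is
\emph{definable} if it is the range of a linear map in the system. This
applies in particular to subspaces of $\End(Y)=Y\otimes Y^*$. A
\emph{labelling} of $Y$ is a set of non-zero orthogonal projectors $P_c$
with sum $I$ such that $\sum_cP_c\otimes P_c$ is in the system. The system
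then contains $\sum_cP_c^{\otimes n}$ for every $n$.

\begin{lemma}
\label{lem:centre}
In a system with powers, the minimal central projectors of a definable
algebra form a labelling. If the algebra is $\End(N)\otimes I$ on
$Y=N\otimes M$, then the system contains the operator on $Y\otimes Y$ that
exchanges the two factors $N$.
\end{lemma}
\begin{proof}
The orthogonal projector onto the range of $R$ is $(RR^\dagger)^0$. So, if
$\{a_k\}$ is an orthonormal basis of the algebra, the system contains
$\sum a_k\otimes a_k^\dagger$. For $\End(N)\otimes I$, this is a multiple
of the required exchange. In general, $b\mapsto\sum a_kba_k^\dagger$ maps
the algebra onto its centre. Thus the centre is definable, and the system
contains $\sum P_c\otimes P_c/\rank P_c$. Multiplying the two factors
together gives $\sum P_c/\rank P_c$, whose inverse removes the
denominators.
\end{proof}

Let $x=(x_1,\dots,x_n)$, where each $x_i$ ranges over the labels of some
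labelling, and put $P_x=P_{x_1}\otimes\dots\otimes P_{x_n}$. A
\emph{family} is a tensor-valued function $T(x)$ such that
$\sum_xT(x)\otimes P_x$ is in the system. We call the factor $P_x$ a
\emph{register}. Registers can be duplicated and multiplied, so networks
of families, with shared variables, are families. In a system with powers
we can also sum over a variable: multiply its register by
$\sum P_c/\rank P_c$ and take the trace.

\section{The dichotomy}
\label{sec:Dichotomy}\label{sec:dichotomy}

We can now state the main theorem. Its polynomial-time case occupies the
rest of this section.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a gate set in any dimension. If $\Gamma$ is balanced, then
$\Amp(\Gamma)\in\FP$, the probability of any outcome on any subset of the
qudits is computable in polynomial time, and $\Gamma$ is samplable.
Otherwise, $\Prob(\Gamma)$ and $\Amp(\Gamma)$ are $\numP$-hard. There is an
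algorithm that decides whether a given $\Gamma$ is balanced.
\end{theorem}
\begin{proof}
The three assertions are Lemmas \ref{lem:easy}, \ref{lem:hard}
and~\ref{lem:decide}, together with $\Prob(\Gamma)\red\Amp(\Gamma)$.
\end{proof}

\subsection{From circuits to networks}

Gates with easy circuits, such as the Toffoli gate, can have hard networks
once cycles are allowed. To avoid this, we restrict each leg to a subspace
that a state can occupy. For a set $\calW$ of orthogonal projectors on
$V$, let $\Gamma[\calW]$ consist of the basis vectors and all operators
\[
 (P'_1\otimes\dots\otimes P'_k)\,U\,(P_1\otimes\dots\otimes P_k)\,,\qquad
 U\in\Gamma,\quad P_j,P'_j\in\calW\,.
\]
Call $\calW$ a \emph{certificate} if:
\begin{enumerate}
\item[(C1)] it contains the projector onto each basis vector;
\item[(C2)] for $U\in\Gamma$ and $P_j\in\calW$, it contains $\rho^0$ for
  each one-qudit marginal $\rho$ of
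  $U(P_1\otimes\dots\otimes P_k)U^\dagger$;
\item[(C3)] every network over $\Gamma[\calW]$ has a balanced value.
\end{enumerate}

\begin{lemma}
\label{lem:certificate}
A gate set with a certificate is balanced. Conversely, a balanced gate set
has a certificate that is Zariski closed, is defined over the real
algebraic numbers, and contains $\rho^0$ for every one-qudit marginal
$\rho$ of every state of $\Gamma$.
\end{lemma}
\begin{proof}
By (C1), (C2) and induction, projectors from $\calW$ can be inserted
around every gate of a circuit without changing $Q\ket x$. So (C3) implies
that $\Gamma$ is balanced.

Suppose that $\Gamma$ is balanced. Since $U^\dagger$ is a limit of powers
of $U$, the set $\Gamma\cup\Gamma^\dagger$ is also balanced. Let $\calM_0$
be the set of one-qudit marginals of its states, let $\calM$ be the
Zariski closure of $\calM_0$, and let $\calW$ be the set of orthogonal
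projectors in $\calM$.

Let $\rho$ be the marginal of a state $\phi$ on its first qudit. A
postselected circuit can apply $\rho$ as follows: prepare $\phi$, send its
first qudit onwards, and apply $\phi^\dagger$ to the incoming qudit and
the other qudits of $\phi$. Thus $\rho^n\phi$ is a state, and $\calM_0$ is
closed under $\rho\mapsto\rho^{2n+1}$. It is also closed under taking
one-qudit marginals of $U(\rho_1\otimes\dots\otimes\rho_k)U^\dagger$.
These maps are polynomial, so they preserve $\calM$.
By~\eqref{eq:zariski}, $\calW$ contains $\rho^0$ for every positive
semidefinite $\rho\in\calM$. Only (C3) remains.

Consider a network over $\Gamma[\calW]$. Components without gates have at
most two open legs, and can be ignored. Replace each occurrence of a
projector by its own $\rho\in\calM_0$, using $\rho^{1/2}$ instead on open
inputs. Implement each $\rho$ as above. On an open input, feed in the
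first qudit of $\phi$ and leave its other qudits open; up to an isometry
on the open leg, this implements $\rho^{1/2}$. Every gate now acts on
qudits taken from fresh states, so there are no cycles. The value is
therefore a state of $\Gamma\cup\Gamma^\dagger$, and
satisfies~\eqref{eq:invariant}. In that equation the square roots occur in
adjacent pairs, so both sides are polynomials in the operators $\rho$. The
equation consequently holds for all choices from $\calM$, including the
original projectors.
\end{proof}

\subsection{Saturation}

\begin{lemma}
\label{lem:saturate}
Every balanced system is contained in a balanced system with the following
properties.
\begin{enumerate}
\item[(S1)] It has powers.
\item[(S2)] Every non-zero definable subspace of a sort is a sort, and its
  inclusion map is in the system.
\item[(S3)] It contains every projector of every labelling.
\item[(S4)] If $\End(N)\otimes I$ is a definable algebra on a sort
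  $W\cong N\otimes M$, then $N$ and $M$ are sorts, and the system contains
  such an isomorphism $j\colon W\to N\otimes M$.
\item[(S5)] If it contains $T\otimes T'\neq0$, with $T,T'$ algebraic, then
  it contains $T$ and $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each single addition preserves balance. The union of a
countable chain of additions then has all the properties. We postpone an
addition under (S2) or (S4) until the projector onto the subspace, or the
exchange operator of Lemma~\ref{lem:centre}, is present.

For (S1), use \eqref{eq:zariski} and~\eqref{eq:invariant}. For (S2), edges
of the new sort become edges of the old sort that carry the projector, and
open legs are embedded isometrically. For (S3), a network containing
label projectors is one member $T(x)$ of a family in the old system. Give
one register of $\sum_xT(x)\otimes P_x\otimes P_x\otimes P_x$ to each
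part. Then $T(x)$, with three local factors, is a term of a balanced
direct sum. For (S5), supply each copy of $T$ or $T'$ with the missing
factor, leaving its legs open. The network becomes a tensor factor of a
member of the old system.

For (S4), let $T$ be the value of a new network, and consider
$T\otimes T^\dagger$ with corresponding legs in the same part. The open
legs of sort $N$ come in opposite pairs. Add an identity on $M$ to each
pair, and fuse the legs using $j$ and $j^\dagger$. Treat the open legs of
sort $M$ likewise. Apart from closed loops, all edges of sorts $N$ and $M$
now run from copies of $j$ to copies of $j^\dagger$. Together these form
an operator on a power of $W$ that permutes the factors $N$ and the
factors $M$ separately. It is in the old system, being a product of
exchange operators and a permutation of legs. So $T\otimes T^\dagger$ is
balanced, and hence so is $T$.
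\end{proof}

Until the end of Section~\ref{sec:simple}, we work in a balanced system
satisfying (S1)--(S5).

\subsection{Summing over labels}
\label{sec:labels}

A \emph{label relation} is a set $\{x:T(x)\neq0\}$, where $T$ is a family.
A \emph{Mal'tsev operation} is a ternary operation satisfying
$m(a,b,b)=m(b,b,a)=a$.

\begin{lemma}
\label{lem:rows}
\begin{enumerate}
\item[(a)] Let $B$ be a set of legs of a family $T$. The marginals
  $\rho_B(x)$ of the non-zero tensors $T(x)$ are pairwise proportional or
  have orthogonal ranges.
\item[(b)] Given finitely many labellings, there is a Mal'tsev operation
  $m$ on each label set such that, applied coordinatewise, $m$ preserves
  every label relation on these sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply \eqref{eq:form} to $\sum_xT(x)\otimes P_x\otimes P_x$, with $A$
the first register. The $P_x$ are orthogonal vectors, so
$\rho_{AB}=\sum_xw_x\ket x\bra x\otimes\rho_B(x)$ with $w_x>0$. This is
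separable, so no $\phi_c$ is entangled, and
$\rho_{AB}=\bigoplus\sigma_c\otimes\tau_c$. Each $\sigma_c$ is obtained
from $\rho_{AB}$ by projecting and tracing out $B$, so it is diagonal in
$x$. The $\sigma_c$ have orthogonal ranges. Thus each $x$ occurs in just
one of them, and $\rho_B(x)$ is a multiple of the corresponding $\tau_c$.

(b) Replacing $T(x)$ by $\|T(x)\|^2$ shows that label relations are closed
under conjunction and existential quantification. By (a), applied to the
family $x\mapsto\sum_y\|T(x,y)\|^2P_y$, the sets $\{y:T(x,y)\neq0\}$ are
pairwise equal or disjoint. The rest is standard (see~\cite{DR}). The
tables of the ternary operations that preserve all label relations are
defined by a finite conjunction, so they form a label relation. Project it
onto two groups of entries: those indexed by $(a,b,b)$, and those indexed
by $(b,b,a)$ with $a\neq b$. The second coordinate projection agrees with
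the third on the first group, and with the first on the second group. So
some table agrees with the first projection on the first group and with
the third on the second. It is a Mal'tsev operation.
\end{proof}

Let $R$ be an $n$-ary relation preserved by $m$. A \emph{frame} for $R$ is
a subset of size $O(n)$ with the following property: whenever two tuples
of $R$ agree before position $i$ and have values $a,b$ there, the frame
contains two such tuples. Here $a=b$ is allowed. Bulatov and
Dalmau~\cite{BD} show that a frame generates $R$ under $m$. They also show
that, given a frame and a constraint of bounded arity preserved by $m$,
one can compute a frame for the constrained relation in polynomial time.
Deleting the last coordinate of a frame gives a frame for the projection.
These results also apply to finitely many domains, each with its own
Mal'tsev operation: extend the operations to the disjoint union.

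\begin{lemma}
\label{lem:sum}
Fix finitely many labellings of sorts. Consider a closed network of
bounded-size tensors from the system, with some edges marked by these
labellings. Its value can be computed in polynomial time with an oracle
for closed networks over the same tensors in which every marked leg is
restricted to the range of one label projector.
\end{lemma}
\begin{proof}
We first give a subroutine. Suppose that we have a frame for the relation
$R$ of a family $T$, and that $B$ has bounded dimension. Let $\kappa(x)$
be the proportionality class of $\rho_B(x)$. By Lemma~\ref{lem:rows}(a),
there are at most $\dim B$ classes, and $\kappa(x)=\kappa(x')$ exactly
when $\tr(\rho_B(x)\rho_B(x'))\neq0$. This is a label relation, so $m$
induces a Mal'tsev operation on the classes. If we can test equality of
classes, we can find this operation and a representative of every class:
start from the frame, and apply $m$ to representatives until no new class
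appears. The frame and the representatives, with $\kappa$ appended, form a
frame for $\{(x,\kappa(x)):x\in R\}$. By constraining the last coordinate,
we obtain a frame for any union of classes that is preserved by $m$. By
constraining the other coordinates to constants, we can test whether
$x\in R$ and find $\kappa(x)$, without further equality tests.

Now let $x=(x_1,\dots,x_n)$ label the marked edges. Cut every edge, apply
$P_{x_e}$ to both ends of each marked edge $e$, and let $T_j(x)$ be the
result of rejoining the first $j$ edges. The relation of $T_0$ is a
conjunction of bounded constraints, one for each tensor, so we can compute
a frame for it. Let $B$ consist of the two ends of edge $j+1$. Whether
$T_{j+1}(x)$ vanishes depends only on the class of the marginal of
$T_j(x)$ on $B$. Both $\|T_{j+1}(x)\|^2$ and $\tr(\rho_B(x)\rho_B(x'))$
are given by the oracle; the latter is zero if $x$ and $x'$ give that edge
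different labels. The subroutine therefore produces a frame for $T_{j+1}$.
After the last edge, we have a frame for the scalar family $F_n(x)$ that
gives the value of the network with labels $x$.

Put $F_{i-1}(y)=\sum_aF_i(y,a)$, so that the required value is $F_0$.
Suppose that we have a frame for $F_i$ and can evaluate it. Apply the
subroutine to $y\mapsto\sum_aF_i(y,a)P_a$, with $B$ the register. The
classes are those of proportional rows $F_i(y,\cdot)$. Store a
representative row $v_\kappa$ of each class, and an index $a_\kappa$ at
which it is non-zero. The classes with non-zero row sum give a frame for
$F_{i-1}$. If the row of $y$ is non-zero and has class $\kappa$, then
\[
 F_{i-1}(y)=F_i(y,a_\kappa)\,
 \frac{\sum_av_\kappa(a)}{v_\kappa(a_\kappa)}\,.
\]
We find $\kappa$ from the stored frame. Evaluating $F_{i-1}$ thus needs at
most one evaluation of $F_i$, and the total time is polynomial. The stored
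numbers have polynomial length, since they are values of networks of
polynomial size.
\end{proof}

\subsection{Simple sorts}
\label{sec:simple}

A sort $W$ of dimension at least two is \emph{simple} if its only
definable algebras are $\C I$ and $\End(W)$. A leg of sort $W$ is
\emph{correlated} with a set $B$ of other legs if $\rho_{WB}$ is not a
tensor product. A simple sort is \emph{free} if, in every tensor of the
system, every leg of that sort with full support is correlated with some
single leg. The other simple sorts are called \emph{Pauli sorts}, for the
following reason.

\begin{lemma}
\label{lem:pauli}
Every Pauli sort can be identified with $(\C^p)^{\otimes r}$, for some
prime $p$, so that every non-zero tensor of the system whose legs all have
Pauli sorts is a multiple of a stabilizer state. Every non-zero tensor of
the system has full support on each leg of a Pauli sort.
\end{lemma}
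\begin{proof}
Take a tensor with a leg $W$ that witnesses that the sort is not free.
Applying $\rho_W^{-1/2}$, we may assume that $\rho_W=I$. The leg is
correlated with the set of all other legs. Split a minimal correlated set
into non-empty sets $B_1$ and $B_2$. The algebra that $W$ shares with
$B_1B_2$ is definable and non-trivial, so it is $\End(W)$.

Regard $\rho_{WB_1B_2}$ as a vector in
$\End(W)\otimes\End(B_1)\otimes\End(B_2)$. It is balanced, and has full
support in the first part. Write it as
$\bigoplus\alpha_c\otimes\beta_c\otimes\gamma_c$. By
Lemma~\ref{lem:centre}, the associated decomposition
$\End(W)=\bigoplus L_c$ is a labelling. Applying the trace to the third
part gives a vector of the form $\bigoplus\alpha_c\otimes v_c$. This
vector equals $I\otimes\rho_{B_1}$, up to a non-zero scalar, and so has
Schmidt rank one. Hence $I$ lies in a single $L_c$, and that $\alpha_c$
has rank one. By symmetry, so does $\gamma_c$. Therefore $L_c=\C I$. Call
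this label $0$.

Let $R$ be the label relation of triples $(x,y,z)$ such that $L_xL_y$ is
not orthogonal to $L_z$. Then $(x,0,z)\in R$ exactly when $x=z$, and
$(0,y,z)\in R$ exactly when $y=z$. We apply Lemma~\ref{lem:rows}(b) three
times.
\begin{itemize}
\item If $(x,y,y)\in R$, apply $m$ to it, $(0,y,y)$ and $(0,0,0)$. This
  gives $(x,0,0)$, so $x=0$. Thus $L_yL_y^\dagger=\C I$, and $L_y$ is
  spanned by one unitary $u_y$.
\item If $(x,y,z),(x,y,z')\in R$, apply $m$ to them and $(z',0,z')$. This
  gives $(z',0,z)$, so $z=z'$. Thus the $u_x$ form a group $G$ modulo
  scalars.
\item Apply $m$ to $(x,0,x)$, $(0,0,0)$, $(0,y,y)$, and then to the same
  triples in reverse order. The product of $x$ and $y$ is both $m(x,0,y)$
  and $m(y,0,x)$. Thus $G$ is abelian.
\end{itemize}
Let $p$ be a prime dividing $|G|$. The proper subgroup $pG$ is a label
relation, so it spans a definable algebra. By simplicity, $pG=0$. The
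$u_x$ span $\End(W)$, so their commutators define a non-degenerate
alternating form on $G$. A symplectic basis identifies them, up to
scalars, with the Pauli operators on $(\C^p)^{\otimes r}$.

Let $T$ be a unit vector of the system whose legs have Pauli sorts, and
let $u_x$ now range over the Pauli operators on all its legs. Then
$x\mapsto u_xT\otimes u_x^\dagger$ is a family. By
Lemma~\ref{lem:rows}(a), $|\langle T,u_xT\rangle|\in\{0,1\}$. The squares
of these numbers sum to the dimension of the space containing $T$, so $T$
is a stabilizer state.

Finally, let $\rho\neq0$ be a marginal on a Pauli sort. By
Lemma~\ref{lem:rows}(a), the operators $u_x\rho u_x^\dagger$ are pairwise
equal or have orthogonal ranges. Their sum is a scalar, so they are
multiples of projectors and span a definable commutative algebra. By
simplicity, $\rho$ is a scalar.
\end{proof}

\subsection{The algorithm}

\begin{lemma}
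\label{lem:network}
Fix a balanced system with a sort $V$, a number field and a bound on the
number of legs. Closed networks of tensors from the system, with edges of
sort $V$ and within these limits, can be evaluated in polynomial time. The
tensors are part of the input.
\end{lemma}
\begin{proof}
Assume (S1)--(S5). We fix a finite set of sorts by starting from $V$ and
recursing on the dimension. One-dimensional sorts count as Pauli sorts.
For a Pauli sort, we fix the identification of Lemma~\ref{lem:pauli}. For
any other sort $W$, Lemma~\ref{lem:centre} lets us fix one of the
following.
\begin{enumerate}
\item[(i)] A factorization $W\cong N\otimes M$ into smaller sorts.
\item[(ii)] A labelling with at least two labels. Its ranges are smaller
  sorts.
\item[(iii)] If $W$ is free, finitely many proper definable subspaces,
  such that every proper non-zero definable subspace projects bijectively
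  onto one of them. They exist because the set of projectors is totally
  bounded, and projectors at distance less than one have this property.
\end{enumerate}
We enlarge the number field to contain these data. The algorithm is
defined by induction on the largest dimension $s$ of an edge whose sort is
not a Pauli sort.

If there is no such edge, every tensor is zero or a multiple of a
stabilizer state. It factors over the primes involved, and each factor is
a quadratic phase on an affine subspace~\cite{HDD}. The value is then a
known scalar times a product of quadratic Gauss sums, and these can be
evaluated in polynomial time~\cite{CLX,CCLL}.

Otherwise, first split all edges of dimension $s$ and type (i). Next
consider a leg with a free sort $W$ of dimension $s$ and full support. It
shares $\End(W)$ with some single leg $B$. Either $\dim B\leq s$, or $B$
is a Pauli sort, which is simple and has full support. In both
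cases~\eqref{eq:form} shows that the tensor is $g\otimes T'$, where $g$ is
an invertible matrix on these two legs. Both factors are in the system, by
(S5). The unitary part of $g$ is in the system too, so $B$ is also free.

Split off all such matrices. Multiply them along the paths that they form,
and take traces around their cycles. At each end of a remaining free edge
of dimension $s$, the support is now a proper subspace. Choose one end,
with support $W'$. Find a projector $P$ from the list (iii) that is
bijective on $W'$, and let $\iota$ be the inverse of this bijection. It is
in the system, because $\iota=P'(PP'P)^{-1}$ for the projector $P'$ onto
$W'$. Inserting $\iota P$ at this end does not change the value. Absorb
$P$ into the tensor at this end, and absorb $\iota$ and the matrix of the
path into the tensor at the other end. We do this simultaneously on all
these edges, so the lengths of the entries grow only polynomially.

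The only remaining edges of dimension $s$ have Pauli sorts or type (ii).
Mark the latter and apply Lemma~\ref{lem:sum}. Every oracle query has a
smaller value of $s$. The recursion has depth at most $\dim V$, and the
tensors remain of bounded size, so the running time is polynomial.
\end{proof}

\begin{lemma}
\label{lem:easy}
If $\Gamma$ is balanced, then amplitudes and marginal probabilities are
computable in polynomial time, and $\Gamma$ is samplable.
\end{lemma}
\begin{proof}
Take $\calW$ from Lemma~\ref{lem:certificate}, and apply
Lemma~\ref{lem:network} to the system generated by the algebraic members
of $\Gamma[\calW]$. We process the gates in order, surrounding each one by
the projectors onto the actual one-qudit supports before and after it.
Suppose that this has been done for a prefix of the circuit. Each entry of
the marginal on the qudits of the next gate is a closed network, made from
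the prefix, its adjoint and basis vectors. We can therefore compute this
marginal, and from it the next projectors. They have polynomial length,
since they are supports of marginals of the original circuit.

At the end, every amplitude and every marginal probability is a closed
network over $\Gamma[\calW]$. We sample one qudit at a time from the
conditional probabilities. Those that are non-zero are at least
exponentially small in the input length, so polynomially many random bits
suffice.
\end{proof}

\section{Useful reductions}
\label{sec:reductions}

For a finite set $\calF$ of algebraic tensors, $\Net(\calF)$ asks for the
squared modulus of the value of a closed network over $\calF$.

\subsection{Interpolation}

\begin{lemma}
\label{lem:interpolate}
Let $R\in\calF$ be an operator, and let $S$ be an algebraic point of the
Zariski closure of $\{R^n:n\geq1\}$. Then
$\Net(\calF\cup\{S\})\red\Net(\calF)$. Also,
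$\Prob(\Gamma\cup\Gamma^\dagger)\red\Prob(\Gamma)$.
\end{lemma}
\begin{proof}
If $S$ and its adjoint occur $k$ times, the answer is a linear function of
the vector $v(S)$ of real monomials of degree at most $2k$ in its entries.
The length $\ell$ of this vector is polynomial in $k$. Since $v(RS')$
depends linearly on $v(S')$, the vectors $v(R),\dots,v(R^\ell)$ span every
$v(R^n)$, and hence $v(S)$. We find the coefficients by linear algebra and
make $\ell$ queries. The same argument applies to circuits, with $R=U$ and
$S=U^\dagger$.
\end{proof}

\subsection{Pinning}

\begin{lemma}
\label{lem:pin}If $\{P_c\}$ is a labelling of the system generated by $\calF$, then
$\Net(\calF\cup\{P_c\})\red\Net(\calF)$ for each $c$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:interpolate} and~\eqref{eq:zariski}, we may use
$\sum P_e/\rank P_e$. For a closed network over $\calF\cup\{P_c\}$, let
$w(e)$ be its value when every $P_c$ is replaced by $P_e$. Then
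$\sum_ew(e)$ is the value of a network that does not use $P_c$. The
functions $(e,e')\mapsto w(e)\overline{w(e')}$ include $1$, and are closed
under products. So their span contains the indicator of the set $S$ of
pairs that none of them distinguishes from $(c,c)$. Fix an expression
$\sum_j\lambda_jw_j(e)\overline{w_j(e')}$ for this indicator. For any
input network,
\[
 |S|\,|w(c)|^2=\sum_j\lambda_j\Bigl|\sum_ew_j(e)w(e)\Bigr|^2 .\qedhere
\]
\end{proof}

Fix an algebraic vector $\psi$. Let $\calA$ be the smallest system that
contains $\psi$ and is closed under the additions in Lemmas
\ref{lem:interpolate} and~\ref{lem:pin}. It has powers. It also contains
the inverses of its invertible operators, and the limits of convergent
sequences of powers. For each finite $\calF\subseteq\calA$, we have
$\Net(\calF)\red\Net(\{\psi\})$. We call $\calA$ \emph{hard} if one of
these problems is $\numP$-hard.

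\subsection{Matrix techniques}

Let $J$ be a symmetric matrix with non-negative real algebraic entries.
Suppose that a non-bipartite connected component of its support graph has
a submatrix of rank at least two. Bulatov and Grohe~\cite{BG} prove that it
is then $\numP$-hard to compute $\sum_x\prod_{uv}J_{x_ux_v}$, where the
product is over the edges of an input graph.

\begin{lemma}
\label{lem:matrix}
Let $J_{cc'}$ be a symmetric, non-negative family of scalars in $\calA$.
If $0<J_{cc'}^2<J_{cc}J_{c'c'}$ for some $c,c'$, then $\calA$ is hard.
\end{lemma}
\begin{proof}
The theorem just stated applies to $J$. Its partition function is
non-negative, and is the value of a network over a fixed finite subset of
$\calA$.
\end{proof}

\section{Continuous interactions}
\label{sec:lie}

To differentiate, we need to allow transcendental entries. Let
$\tilde\calA$ be the union of all semialgebraic sets, defined over the
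real algebraic numbers, whose algebraic points all lie in $\calA$. Every
non-empty semialgebraic set defined over these numbers has an algebraic
point. It follows that $\tilde\calA$ is closed under networks and
inverses, and that its algebraic members are those of $\calA$.

Fix a space $Y$. Let $G_n$ be the group of invertible operators on
$Y^{\otimes n}$ in $\tilde\calA$, and let $\g_n$ be the set of tangent
vectors at $I$ of $C^1$ curves in $G_n$. For any matrix group, closed or
not, this set is a real Lie algebra whose exponentials lie in the
group~\cite[Section~2.2]{Rossmann}. One-sided curves suffice, since they
can be extended by taking inverses. An operator on $Y\otimes Y$ is
\emph{local} if it has the form $a\otimes I+I\otimes b$.

\begin{lemma}
\label{lem:interaction}
If $\g_2$ has a non-local element, then $\calA$ is hard.
\end{lemma}

We first produce a commuting interaction.

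\begin{lemma}
\label{lem:commuting}
If $\g_2$ has a non-local element, then $\g_2$ or $\g_4$ contains a
non-zero element $\sum_ih_i\otimes h_i$, where the $h_i$ are commuting,
traceless Hermitian operators on $Y$ or on $Y\otimes Y$, respectively.
\end{lemma}
\begin{proof}
The spaces $\g_n$ are closed under adjoints, permutations of sites, tensor
products with $I$, and partial traces. In this proof, we normalize traces
so that they fix $I$. Let $\h_n$ consist of the elements of $\g_n$ whose
partial trace over each site is zero. Subtracting partial traces from a
non-local element shows that $\h_2\neq0$.

Place $S\in\h_k$ and $T\in\h_n$ on sets of sites with non-empty
intersection $O$. Then
\[
 \tr_Oe^{t(S\pm T)}=
 I+t^2\bigl(\tfrac12\tr_O(S^2+T^2)\pm\tr_O(ST)\bigr)+O(t^3)\,.
\]
Using $t^2$ as the parameter and subtracting the two tangent vectors, we
find that $\tr_O(ST)$ lies in $\h_{k+n-2|O|}$. Write each element of
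$\h_n$ as an array of coefficients in an orthonormal basis of traceless
Hermitian operators. We have shown that two such arrays can be contracted
along any non-empty set of indices.

Let $\Sigma$ be the smallest complex subspace with
$\h_n\subseteq\Sigma^{\otimes n}$ for all $n\geq2$. It is closed under
adjoints, so it has an orthonormal Hermitian basis $\{\sigma_a\}$.
Contracting $T$ with $T^\dagger$ on all indices but the first gives a
positive semidefinite matrix in $\h_2$, whose range is the support of $T$
in its first index. A finite sum of these matrices and their transposes is
real and positive semidefinite, and has range $\Sigma$. The projector onto
$\Sigma$ is a real polynomial in this sum, with no constant term. Hence
$\Omega=\sum_a\sigma_a\otimes\sigma_a\in\h_2$. If $\Sigma$ is commutative,
we are done.

Otherwise, consider
\[
 [\Omega_{12},\Omega_{13}]=
 \sum_{a,b}[\sigma_a,\sigma_b]\otimes\sigma_a\otimes\sigma_b\in\h_3\,.
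\]
This shows that the $\mathrm{i}\sigma_a$ span a compact real Lie algebra
$\mathfrak{k}$. Let $F_a$ be the real antisymmetric matrix of
$\operatorname{ad}(\mathrm{i}\sigma_a)$. Contracting the displayed array
with its adjoint on one index gives $K=\sum_aF_a\otimes F_a\in\h_4$, which
we regard as a symmetric operator on $\mathfrak{k}\otimes\mathfrak{k}$.
The operator $\kappa=-\sum_aF_a^2$ is zero on the centre, and is a
positive scalar $\kappa_i$ on each simple ideal $\mathfrak{k}_i$. We have
\[
 2K=\kappa\otimes I+I\otimes\kappa+\sum_a(F_a\otimes I+I\otimes F_a)^2 .
\]
The last sum is negative semidefinite, and its kernel consists of the
invariant vectors. So the largest eigenvalue of $K$ is $\max\kappa_i>0$.
Its eigenspace is spanned by the elements $\Omega_i$ for which $\kappa_i$
is maximal, where $\Omega_i$ is the part of $\Omega$ belonging to
$\mathfrak{k}_i$. The projector onto this eigenspace is a polynomial in
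$K$ with no constant term. Hence
$\sum_i\Omega_i\otimes\Omega_i/\dim\mathfrak{k}_i\in\h_4$, where the sum
is over these $i$. The $\Omega_i$ are traceless Hermitian operators on
$Y\otimes Y$, and they commute because distinct ideals commute.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interaction}]
Let $P_x$ be the joint eigenprojectors of the $h_i$, and let $h(x)$ be the
corresponding vectors of eigenvalues. There are at least two of them. The
exponential of $\sum h_i\otimes h_i$ lies in $\tilde\calA$, and equals
\[
 R=\sum_{x,y}J_{xy}P_x\otimes P_y\,,\qquad J_{xy}=e^{h(x)\cdot h(y)} .
\]
Here $J$ is symmetric and has positive entries, and
$J_{xy}^2<J_{xx}J_{yy}$ for $x\neq y$. Having this form, for some such $J$
and some orthogonal projectors with sum $I$, is a semialgebraic condition.
So $\calA$ contains an operator $R$ of this form, with $J$ and the $P_x$
algebraic. Multiplying its two factors gives $D=\sum J_{xx}P_x$. The
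powers of $R(D^{-1/2}\otimes D^{-1/2})$ converge to $\sum P_x\otimes P_x$.
Thus $\{P_x\}$ is a labelling, $J$ is a family, and
Lemma~\ref{lem:matrix} applies.
\end{proof}

\section{Proving the dichotomy}
\label{sec:proof}

\begin{lemma}
\label{lem:hard}
If $\Gamma$ is not balanced, then $\Prob(\Gamma)$ is $\numP$-hard.
\end{lemma}
\begin{proof}
Let $\psi$ be an unbalanced state. Regard it as a tensor with three legs,
whose sorts are its supports $A,B,C$. A closed network over $\{\psi\}$
joins copies of $\psi$ to copies of $\psi^\dagger$. Up to known factors
from empty loops, its value is an amplitude of a circuit over
$\Gamma\cup\Gamma^\dagger$. By Lemma~\ref{lem:interpolate}, it is enough
to show that $\calA$ is hard.

The contraction $\Phi$ and its limit $E$ are in $\calA$, and $\Phi\neq E$
by Lemma~\ref{lem:contraction}. By Lemma~\ref{lem:centre}, the projectors
$P_c$ in~\eqref{eq:E} form a labelling, so they are in $\calA$. They
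commute with the Kraus operators, so $\Phi$ preserves each block
$P_c\End(B)P_{c'}$. On some block it has an eigenvalue in $(0,1)$.

Suppose first that this happens on no diagonal block. Let $J_{cc'}$ be the
trace of $\Phi^n$ on the block $(c,c')$. This is a non-negative family,
and it is symmetric because $\Phi$ commutes with taking adjoints. We have
$J_{cc}=(\dim N_c)^2$. For some $c\neq c'$, the entry $J_{cc'}$ is
positive for all $n$ and tends to zero. For large $n$,
Lemma~\ref{lem:matrix} applies.

Suppose now that it happens on the block $(c,c)$. Put $Y=N_c\otimes M_c$,
which we can use as a sort by inserting $P_c$. On $\End(Y)$, the map
$\Phi$ is $\mathrm{id}\otimes\Phi_c$ for a map $\Phi_c$ on $\End(M_c)$.
Define an operator $R(t)$ on $Y\otimes Y$ by
$\tr_2[R(t)(I\otimes b)]=\Phi^t(b)$. It is a rearrangement of the legs of
$\Phi^t$, so it lies in $\tilde\calA$ by~\eqref{eq:zariski}.
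By~\eqref{eq:E}, its limit $R(\infty)$ exchanges the two factors $N_c$ and
applies $\tau_c$ to the second factor $M_c$. This is invertible, and
\[
 R(\infty)^{-1}R(t)=I+\sum_\lambda\lambda^tH_\lambda\,,\qquad
 H_\lambda=\sum_ka_k\otimes\tau_c^{-1}b_k\neq0\,.
\]
Here $\lambda$ ranges over the eigenvalues of $\Phi_c$ in $(0,1)$, and
$b\mapsto\sum_k\tr(b_kb)a_k$ is the spectral projection for $\lambda$.
Composing this projection with that for the eigenvalue $1$, in either
order, gives zero. Choosing the $a_k$ and the $b_k$ linearly independent,
we deduce that $\tr(\tau_ca_k)=\tr b_k=0$. So the functional
$\tr(\tau_c\,\cdot)$ kills $H_\lambda$ on either site. A local operator
with this property is zero, and thus $H_\lambda$ is not local. For the
largest $\lambda$, the displayed curve is $C^1$ in the parameter
$\lambda^t$, with tangent vector $H_\lambda$ at $0$. Now apply
Lemma~\ref{lem:interaction}.
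\end{proof}

\begin{lemma}
\label{lem:decide}
It is decidable whether a gate set is balanced.
\end{lemma}
\begin{proof}
We search in parallel for an unbalanced state, using
Lemma~\ref{lem:identity}, and for a real algebraic certificate. By
Lemma~\ref{lem:certificate}, exactly one of them exists. It remains to
test whether a given algebraic set $\calW$ is a certificate. Conditions
(C1) and (C2) are first-order statements about the reals, and so are
decidable. We show that (C3) is also such a statement.

Each side of~\eqref{eq:invariant} contracts eight copies of $\psi$ with
eight copies of $\psi^\dagger$, matching the legs in each part by a
permutation. Let these permutations be $\pi_A,\pi_B,\pi_C$ on the left and
$\pi'_A,\pi'_B,\pi'_C$ on the right. Put
$\hat V=V^{\otimes8}\otimes\overline V^{\otimes8}$. A permutation $\pi$
defines a real vector $e_\pi\in\hat V$ that performs this matching. A
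tensor $T$ defines a tensor
$\hat T=T^{\otimes8}\otimes\overline T^{\otimes8}$ with legs of sort
$\hat V$. Condition (C3) says precisely that every closed network over
\[
 \{\hat T:T\in\Gamma[\calW]\}\cup\{e_{\pi_A},e_{\pi_B},e_{\pi_C}\}
\]
keeps its value when the three vectors are replaced by their primed
versions.

Closed networks span the polynomial invariants of tensors under the
unitary group~\cite{Weyl}, and polynomial invariants separate the orbits
of a compact group. By compactness, this extends to infinite sets of
tensors. So (C3) holds if and only if some unitary on $\hat V$ fixes every
$\hat T$ and maps the three vectors to their primed versions. This is a
first-order statement.
\end{proof}

\section{Sampling}
\label{sec:sampling}

A list $B_1,\dots,B_r$ of $3\times3$ integer matrices is \emph{mortal} if
some product of its members is zero. Paterson~\cite{Paterson} proved that
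mortality is undecidable. The next theorem therefore shows that
samplability is undecidable, unless the polynomial hierarchy collapses. It
also shows, unconditionally, that some gate sets with $\numP$-hard output
probabilities are samplable.

\begin{theorem}
\label{thm:sampling}
From $B_1,\dots,B_r$, one can compute a dimension $d$ and an unbalanced
set $\Gamma$ of three two-qudit gates with the following properties. If
the list is not mortal, then $\Gamma$ is samplable. If it is mortal and
$\Gamma$ is samplable, then $\mathsf{PH}=\Sigma_2^{\mathrm p}$.
\end{theorem}

We hide a hard contribution to each amplitude beneath a much larger easy
one. The easy contribution can vanish only if the list is mortal.

\subsection{The construction}

Let $u=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$, and let
$E_{ij}$ be the $3\times3$ matrix units. For the letters $0,1,\dots,r$ and
$*$, define matrices on $M=\C^2\oplus\C^2\oplus\C^9$ by
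\[
 A_0=I,\qquad A_s=u\oplus I\oplus(B_s\otimes B_s),\qquad
 A_*=u\oplus(-I)\oplus\sum_{i,j}E_{ij}\otimes E_{ij}\,.
\]

\begin{lemma}
\label{lem:mask}
Some trace $\tr(A_{s_1}A_{t_1}\tp\cdots A_{s_n}A_{t_n}\tp)$ is zero if and
only if the list is mortal.
\end{lemma}
\begin{proof}
The first block contributes $2$ if all $s_i$ or all $t_i$ are $0$, and at
least $3$ otherwise. The second contributes $-2$ if the number of stars is
odd, and $2$ otherwise. The third block is a sum of matrices $K\otimes K$
with $K$ real, so its trace is non-negative. Thus, after transposing if
necessary, the total is zero exactly when all $t_i$ are $0$, the number of
stars is odd, and the third trace vanishes. The third trace is then the
product of the squared Frobenius norms of the products of the $B_s$ between
cyclically consecutive stars.
\end{proof}

Let $e$ be a coordinate vector in the second block of $M$. Call a vector
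of $M$ \emph{good} if it is a non-zero multiple of a vector of Gaussian
integers that is congruent to $e$ modulo $3$. Good vectors are dense, so
finitely many of their projectors generate a cone with $I$ in its
interior. Thus we can choose algebraic good vectors $p$, at least $15$ of
them, with $\sum\ket p\bra p=I$. By completing a matrix with orthonormal
rows to a unitary, we extend them to an orthonormal basis of a space
$L=M\oplus H$, where $\dim H\geq2$. Call a vector of $L$ good if its
component in $M$ is good. Fix a finite set $\mathcal P$ of algebraic good
vectors of $L$ that contains this basis, and whose projectors generate a
cone with $I$ in its interior.

Fix a subspace $\C^2\subseteq H$ and a small rational $\varepsilon>0$. A
\emph{special} vector is one of the form
\[
 (A_s\otimes e)\oplus\varepsilon T\in M^{\otimes3}\oplus H^{\otimes3},
\]
where $A_s$ is regarded as a vector in $M\otimes M$, and
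$T\in(\C^2)^{\otimes3}$ has entries in $\{0,\pm1\}$. Subtract from the
identity on $L^{\otimes3}$ a small multiple of $\sum\ket v\bra v$, summed
over the special vectors. What remains is a non-negative combination of
projectors onto products of three members of $\mathcal P$. So we can
compute vectors $\psi_x$ with $\sum\ket{\psi_x}\bra{\psi_x}=I$, consisting
of non-zero multiples of all the special vectors and of some such
products. Extend them to an orthonormal basis $\{\psi_x\oplus\chi_x\}$ of a
space $L^{\otimes3}\oplus\C^\ell$.

For a large integer $D$, put $G_2=G_3=\C^D\otimes\C^D$,
$G_1=\C^\ell\otimes G_2$ and $W_i=L\oplus G_i$. Pair the six factors
$\C^D$ along the sides of a triangle, and let $\Delta$ be the product of
the three normalized vectors $D^{-1/2}\sum\ket{aa}$. Give
$W_1\otimes W_2\otimes W_3$ the following orthonormal basis.
\begin{enumerate}
\item The \emph{main} vectors $\psi_x\oplus(\chi_x\otimes\Delta)$.
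\item The vectors $\ket j\otimes\Delta'$, where $\Delta'\neq\Delta$ is a
  product of three members of the generalized Bell basis.
\item In each of the six summands involving both $L$ and some $G_i$, the
  product basis formed from the above basis of $L$ and the standard bases
  of the $G_i$.
\end{enumerate}
Let $\Gamma$ consist of the three gates of Example~\ref{ex:swap} for this
basis. Its amplitudes are exactly the values of closed networks of basis
vectors and their adjoints. These are cubic bipartite graphs whose edges
are properly coloured by $1,2,3$.

Some main vector has $\ket{100}+\ket{010}+\ket{001}$ as a term of a direct
sum, up to a scalar. This term is unbalanced, because its two-qubit
marginals are both mixed and entangled, contrary to~\eqref{eq:form}. We
can move the three factors of the main vector to three different qudits,
so $\Gamma$ is unbalanced.

\subsection{Proof of Theorem~\ref{thm:sampling}}

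In a network, split each vector of type 3 into its three factors. The
value of each connected component is then $Z_L+Z_G$, where in $Z_L$ all
edges are restricted to $L$, and in $Z_G$ they are restricted to the
$G_i$. The term $Z_G$ is a product over paths and cycles, so it can be
computed exactly.

Both terms can be non-zero only if the component consists of $n$ main
vectors and $n$ adjoints of main vectors. Its two-coloured cycles are the
faces of an embedding in a connected surface, so by Euler's formula there
are at most $n+2$ of them. Each contributes $D$, and normalization
contributes $D^{-3n}$. Hence $|Z_G|\leq D^{2-2n}$.

\medskip\noindent\emph{The list is not mortal.}
In $Z_L$, split the product vectors and remove scalar factors, so that each
good vector is integral and congruent to $e$ on $M$. Each connected piece
is either one of finitely many inner products, or contains $k\geq1$
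special vectors and has value $Z_M+\varepsilon^kZ_H$. Here $|Z_H|\leq K^k$
for a constant $K$ that does not depend on $\varepsilon$, and we take
$\varepsilon\leq1/(2K)$. The number $Z_M$ is a product of Gaussian
integers, one for each path or cycle. The paths give $\pm1$ modulo $3$,
and the cycles give non-zero values by Lemma~\ref{lem:mask}. So
$|Z_M|\geq1$, and the piece equals $Z_M$ up to relative error $2^{-k}$.

It follows that, in a component of $2n$ main vertices, $Z_L$ is either
zero or has modulus at least $c^{2n}$, for a computable $c\in(0,1)$ that
does not depend on $D$. Take $D\geq2/c^2$. Then $|Z_G|\leq|Z_L|/2$
whenever both terms are non-zero and $n\geq2$. We evaluate the components
with $n=1$, and the pieces with logarithmically many special vectors, by
brute force, and we use $Z_M$ for the other pieces. This computes every
amplitude to any inverse polynomial relative error, in polynomial time.

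To sample, we use the gate-by-gate method of Bravyi, Gosset and
Liu~\cite{BGL}. Keep a basis string. After each gate, resample its entries
on the qudits of that gate from their conditional distribution in the new
state. With exact amplitudes this is an exact sampler, since a gate does
not change the distribution of the other qudits. With our approximations,
each transition probability has an arbitrarily small inverse polynomial
relative error. So each output probability is correct within a factor of
two.

\medskip\noindent\emph{The list is mortal.}
Consider connected networks with Boolean edges, whose tensors have at most
three legs and entries in $\{0,\pm1\}$. Deciding whether the value is
non-zero is $\mathsf{coC_=P}$-hard: encode a Boolean circuit, and put a
sign on its output wire. We convert such a network to an amplitude.

Regard its tensors as vectors, and give the legs of each tensor distinct
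colours. Subdivide each edge by three equality tensors. The graph is now
bipartite, and the colouring extends to a proper one. We may add edges
whose ends are both pinned to $0$, and dummy vertices with only such
edges. In this way, attach a sufficiently long cycle of dummy vertices,
coloured $1$ and $2$. Then add a mirror image of the whole graph, made of
dummy vertices with the two sides exchanged, and join each unused leg to
its image. The graph is connected and cubic, and its value is unchanged.

Replace each tensor $T$ by the main vector that comes from $T$ and a letter
$s$. On the long cycle, use letters with trace zero, as given by
Lemma~\ref{lem:mask}, and pad with the letter $0$. Use $0$ elsewhere.
Finally, choose a basis vector $g_1\otimes g_2\otimes p$ of type 3, where
$p$ is not orthogonal to $\ket0\in H$. Join it to its adjoint along
colours $1$ and $2$, and insert this pair into one of the edges of colour
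$3$ that join the long cycle to its image.

The occurrences of $p$ force $Z_G=0$, and the long cycle forces $Z_M=0$.
So the amplitude is a non-zero multiple of the value of the given network.
A sampler outputs a string with positive probability exactly when its
amplitude is non-zero. As in~\cite{Fujii}, a sampler therefore gives
$\mathsf{coC_=P}\subseteq\mathsf{NP}$. Since
$\mathsf{PH}\subseteq\mathsf{P}^{\mathsf{PP}}\subseteq
\mathsf{NP}^{\mathsf{C_=P}}$ \cite{Toda,Toran}, we conclude that
$\mathsf{PH}=\Sigma_2^{\mathrm p}$.\qed

\end{document}
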